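# Elastically Cooperative Activated Barrier Hopping in Thermal Liquids: Mapping at Arbitrary Pressure and Exact Low Temperature Solution

Claude

*Autonomous unpublished manuscript*

## Abstract

Mirigian and Schweizer predict the alpha time of a thermal liquid by mapping it to hard spheres through the dimensionless compressibility $S_0$ and applying elastically collective nonlinear Langevin equation (ECNLE) theory. We improve both steps without adjustable parameters. A uniform attraction alters no trajectory, yet it can shift their prediction by more than seven decades. The only mappings built on density, temperature, pressure and bulk modulus that avoid this defect are functions of $X=(K_T-2P)/\rho k_BT$. Using $X$ can retain every ambient pressure result, restores density scaling for soft spheres with mean field cohesion, and reduces the overestimate of $dT_g/dP$. We then solve ECNLE theory exactly at high density. With Percus-Yevick structure, the jump length saturates at 0.510 diameters. The local barrier has a closed form whose absolute error vanishes in this limit, and which lies within about $k_BT$ of published values in the supercooled regime. At low temperature $\ln\tau_\alpha$ grows as $T^{-2}$ for harmonic elasticity and as $T^{-3/2}$ without that approximation, so the theory has no Arrhenius limit. The same exponents hold for a class of structures that jam.

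## I. INTRODUCTION

ECNLE theory describes structural relaxation as a cage scale hop accompanied by a long range elastic distortion [1-3]. Mirigian and Schweizer developed it for hard spheres in paper I [2] and extended it to molecular liquids in paper II [1]. Their mapping equates $S_0=\rho k_BT/K_T$, where $K_T$ is the isothermal bulk modulus, to its hard sphere value. At ambient pressure the result describes van der Waals liquids over about 14 decades in time.

Two problems remain. First, the mapping exaggerates the effect of pressure by about a factor of two. Later versions of the theory add a fitted jump length [4] or a fitted modulus [5]. Second, analytic understanding of the barriers rests on the "ultra-local" approximation [6]. It needs a fitted prefactor of 0.45 and yields a logarithmically divergent jump length. Combined with an imposed localization length, it leads to the nearly Arrhenius low temperature limit of paper II. Later numerical work found instead a barrier proportional to $S_0^{-3}$ [7] that persists well below $T_g$ [8]. To our knowledge, the true limit has not been derived.

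Section II obtains the mapping variable from an exact invariance. Section III solves the dynamical theory at high density. Section IV compares the resulting formulas with published numbers, and section V relates them to other approaches. Section VI summarizes the results and their limitations. Equations of papers I and II are cited as Eq. (I.x) and Eq. (II.x).

## II. MAPPING TO THERMAL LIQUIDS AT ARBITRARY PRESSURE

### A. Invariance Under a Uniform Attraction

Consider $N$ particles in a periodic volume $V$, and add the constant $-2a/V$ to every pair potential. This is the van der Waals background of Longuet-Higgins and Widom [9]. It exerts no force, so all trajectories at fixed $N$, $V$ and $T$ are unchanged. The free energy per particle changes by $-a\rho$, and hence

$$P\to P-a\rho^2,\qquad K_T\to K_T-2a\rho^2 .\tag{1}$$

Let a mapping assign a volume fraction $\phi$ to $(\rho,T,P,K_T)$ by a rule independent of the material and of the units. It can depend only on $Z=\beta P/\rho$ and $S_0^{-1}$. Equation (1) acts on these as

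$$(Z,\,S_0^{-1})\to(Z-t,\;S_0^{-1}-2t),\qquad t=\beta a\rho .$$

Within the half plane $S_0^{-1}>0$, the orbits are exactly the rays of constant

$$X\equiv S_0^{-1}-2Z=\frac{K_T-2P}{\rho k_BT}.\tag{2}$$

Therefore *a mapping respects the invariance if and only if it is a function of $X$.* Every state with $X>0$ can be brought to $P=0$ by Eq. (1). A mapping specified at zero pressure thus has exactly one invariant extension to these states.

The $S_0$ mapping violates the invariance strongly. With the Percus-Yevick (PY) compressibility equation of state,

$$\frac1{S_0^{HS}}=\frac{(1+2\phi)^2}{(1-\phi)^4},\qquad X^{HS}=\frac{2\phi^3+4\phi^2+4\phi-1}{(1-\phi)^4}.\tag{3}$$

At $\phi=0.615$, paper II has $S_0^{-1}=226$ and $\tau_\alpha\approx100$ s. Adding enough uniform attraction to make $P=0$ gives $S_0^{-1}=156$. The ortho-terphenyl (OTP) entries in Tables 1 and 3 of paper II give $\tau_\alpha=10^{-5.5}$ s already at $S_0^{-1}=170$. The prediction moves by more than seven decades although no force has changed.

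### B. Calibration

Since $dX^{HS}/d\phi=2\phi(\phi+2)(\phi+5)/(1-\phi)^5>0$, there is a unique invariant mapping that is exact for the reference fluid:

$$X^{HS}(\phi)=X^{\rm expt}(T,P).\tag{4a}$$

It recovers the true $\phi$ of that fluid in any uniform background. There is also a unique invariant mapping that coincides with paper II at $P=0$:

$$1/S_0^{HS}(\phi)=X^{\rm expt}(T,P).\tag{4b}$$

Equation (4b) retains all ambient pressure predictions of paper II. Both calibrations give the same lines of constant barrier in the $(T,P)$ plane, and the same leading low temperature behavior.

The variable $X$ also has a meaning for any smooth pair potential $v(r)$. Define the pair sums $W=-\frac13\sum rv'$ and $\Pi=\sum xy\,v'/r$. The standard canonical formulas for an isotropic fluid are [10,11]

$$PV=Nk_BT+\langle W\rangle,\qquad \beta\langle\Pi^2\rangle=\tfrac1{15}\Big\langle\sum(r^2v''+4rv')\Big\rangle,$$

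$$K_TV=PV+\tfrac19\Big\langle\sum(r^2v''+rv')\Big\rangle-\beta\,{\rm Var}\,W .$$

Combining them gives

$$X=-1+\frac{\beta^2}{N}\Big[\tfrac53\langle\Pi^2\rangle-{\rm Var}\,W\Big].\tag{5}$$

Thus $X$ is fixed by stress fluctuations at constant volume, whereas $S_0^{-1}$ also contains the mean pressure.

### C. Density Scaling and Pressure Coefficients

Inverse power law particles in a uniform background obey $P=\rho k_BT\,Z_0(\Gamma)-a\rho^2$, with $\Gamma=\rho^\gamma/T$. Their reduced dynamics depend only on $\Gamma$. Differentiation gives

$$S_0^{-1}=Z_0+\gamma\Gamma Z_0'-2\beta a\rho,\qquad X=\gamma\Gamma Z_0'-Z_0 .\tag{6}$$

Barriers obtained from $X$ obey density scaling exactly, with the correct exponent. Those obtained from $S_0$ do not when $a\ne0$ and $\gamma\neq1$.

For any liquid at $P=0$, let $K'=(\partial K_T/\partial P)_T$. Then $\partial_P\ln S_0^{-1}=(K'-1)/K_T$ and $\partial_P\ln X=(K'-3)/K_T$, while the two temperature derivatives are equal. Neglect the weak variation of the collision time, and use Eq. (4b). The slope $dT_g/dP$ and the activation volume of paper II are then both multiplied by

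$$\frac{K'-3}{K'-1}.\tag{7}$$

With the ambient pressure form $S_0^{-1}=N_s(B/T-A)^2$ of paper II, the isochrone through temperature $T$ has slope

$$\frac{dT}{dP}=(K'-3)\,\frac{S_0}{2\rho k_B}\Big(1-\frac{AT}{B}\Big).\tag{8}$$

## III. LIMITING ANALYTIC ANALYSIS

Lengths are in units of the sphere diameter. The symbol $\simeq$ means that a ratio tends to one, and $\asymp$ that it stays between positive constants. Positive constants $c$ and $C$ do not depend on $\phi$.

### A. Dynamic Free Energy and the Localization Well

With $x=k^2r^2/6$ and structure factor $S=S(k)$, the dynamic free energy is [2,3]

$$\beta F(r)=-3\ln r-\Phi(r),\qquad \Phi(r)=\frac1{12\pi\phi}\int_0^\infty dk\,k^2\frac{(S-1)^2}{S+1}e^{-x(1+1/S)} .\tag{9}$$

Its derivative is $\beta F'=3(M-1)/r$, where

$$M(r)=\frac{r^2}{108\pi\phi}\int_0^\infty dk\,k^4\,\mathcal V,\qquad \mathcal V=\frac{(S-1)^2}{S}e^{-x(1+1/S)} .\tag{10}$$

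The first two roots of $M=1$ are the localization length $r_{loc}$ and the barrier position $r_B$. The jump length is $\Delta r=r_B-r_{loc}$, the local barrier is $F_B=F(r_B)-F(r_{loc})$, and $K_0=\beta F''(r_{loc})$.

Following Eqs. (I.17)-(I.20), the cage expands by $\Delta r_{eff}=3\Delta r^2/32r_{cage}$. As in the analytic treatment of paper II, $r_{cage}$ is held fixed. The elastic barrier and its harmonic approximation are

$$F_{el}=24\phi\int_{r_{cage}}^\infty dR\,R^2\Big[F\Big(r_{loc}+\Delta r_{eff}\frac{r_{cage}^2}{R^2}\Big)-F(r_{loc})\Big],\tag{11}$$

$$\beta F_{el}^{h}=12\phi\,r_{cage}^3\Delta r_{eff}^2K_0 .\tag{12}$$

Papers I and II use Eq. (12). The alpha time is the short time $\tau_s$ multiplied by a Kramers prefactor and $e^{\beta(F_B+F_{el})}$.

Let $g_d$ be the contact value of the pair correlation function, and let $r_0=\sqrt{3\pi}/4\phi g_d^2$ be the known ultra-local estimate of $r_{loc}$ [6]. For two types of structural input, we will establish the following as $g_d\to\infty$:

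1. $M(yr_0)\to y$ for each $y>0$.
2. $M(r)\le Cr/r_0$ for all $r$.
3. $M>1$ on $[Yr_0,\delta]$, for fixed constants $Y$ and $\delta$.
4. $r_B\le C$.

We first draw their consequences. The function $M/r^2$ is a positive superposition of decaying exponentials in $r^2$, and so is convex in $r^2$. Its pointwise convergence to a smooth limit is therefore locally uniform, together with the first derivative. Property 2 excludes roots at very small $y$. Hence

$$r_{loc}\simeq r_0,\qquad K_0\simeq3/r_0^2,\qquad \delta\le r_B\le C,\tag{13}$$

$$\beta F(r_{loc}+yr_0)-\beta F(r_{loc})\to3[y-\ln(1+y)].\tag{14}$$

Equation (12) becomes

$$\beta F_{el}^h\simeq\frac{81}{256}\,\phi\,r_{cage}\frac{r_B^4}{r_0^2}.\tag{15}$$

However, $\Delta r_{eff}/r_{loc}$ diverges, so the harmonic expansion eventually fails. To evaluate Eq. (11) itself, put $R=R_0s$ with $R_0=r_{cage}(\Delta r_{eff}/r_0)^{1/2}$. The bracket in Eq. (11), in units of $k_BT$, is bounded in magnitude by $Cs^{-2}$ for $s\le1$, by property 2. It is bounded by $Cs^{-4}$ for $s\ge1$, by the convergence of $M'$. Dominated convergence and Eq. (14) give

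$$\beta F_{el}\simeq72\phi R_0^3\int_0^\infty ds\,[1-s^2\ln(1+s^{-2})]=24\pi\phi\Big(\frac{3r_{cage}r_B^2}{32r_0}\Big)^{3/2}.\tag{16}$$

### B. Percus-Yevick Structure Factor

For PY input, $g_d=(1+\phi/2)/(1-\phi)^2$. Define

$$\Lambda^2=12\phi g_d,\qquad \lambda=\frac{6\phi}{1-\phi},\qquad b=\frac{1+2\phi}{1+\phi/2}.$$

The Wertheim-Baxter solution [12] is $1/S=|Q|^2$, with $s=ik$ and

$$Q=\frac{D+Le^{-s}}{s^3},\qquad L=\Lambda^2(s+b),\qquad D=s^3+\lambda s^2+\tfrac12\lambda^2s-\Lambda^2b .$$

The definitions imply $2\Lambda^2b\lambda+\lambda^4/4=\Lambda^4$, and hence $|D|^2=k^6+|L|^2$. Writing $-Le^{-s}/D=\tanh(\eta/2)\,e^{-i\theta}$ then gives the exact representation

$$\frac1S=\cosh\eta-\sinh\eta\cos\theta,\qquad \sinh\frac\eta2=\frac{\Lambda^2\sqrt{k^2+b^2}}{k^3},\tag{17}$$

$$\theta=k-\arctan\frac kb-\arctan\frac{k(\lambda^2/2-k^2)}{\Lambda^2b+\lambda k^2}.\tag{18}$$

At fixed $\eta$, $S$ is a Poisson kernel in $\theta$, with mean value one. Differentiating Eq. (18),

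$$\theta'=1-\frac b{k^2+b^2}-\frac{\Lambda^2b\lambda^2/2-k^2(3\Lambda^2b+\lambda^3/2+\lambda k^2)}{k^6+\Lambda^4(k^2+b^2)} .\tag{19}$$

As $\phi\to1$, we have $\Lambda\to\infty$, $b\to2$, and $\lambda^2/2\Lambda^2\to1$ from below. Three facts follow.

* For $k\ge2$, Eq. (19) gives $1/2\le\theta'\le C$ and $\theta'=1+O(k^{-2}+\Lambda^{-1})$.
* Equation (17) gives $|\eta'|\le6/k$ and $|\partial\ln S/\partial\eta|\le1$. Thus $\int S\,dk\le C$ over each period of $\theta$ in $k\geq2$.
* On $0\le k\le3$, $Q/\Lambda^2$ converges uniformly to $[s-2+(s+2)e^{-s}]/s^3$, which has no zero there. Thus $S\asymp\Lambda^{-4}$ on this interval.

### C. Localization Length and Jump Length

Since $e^{-\eta}\le S\le e^\eta$,

$$k^4(S-1)^2/S\le4k^4\sinh^2(\eta/2)=4\Lambda^4(1+b^2/k^2).$$

Together with the third fact, this bounds the left side by $C\Lambda^4$ for all $k$. Because $r_0=36\sqrt{3\pi}\,\phi/\Lambda^4$, property 2 follows.

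For $r=yr_0$, rescale $k=\kappa/r$. At fixed $\kappa$ one has $\eta\simeq2\Lambda^2/k^2\to0$, and

$$k^4\mathcal V=4\Lambda^4[\cos^2\theta+o(1)]\,e^{-\kappa^2/3}.$$

The rapid factor $\cos^2\theta$ averages to $1/2$. The remaining Gaussian integral gives property 1.

For property 3, take $r$ small and keep only $1/r\le k\le2/r$. This range contains at least $c/r$ periods. In each, keep the window $|\theta-2\pi n|\le e^{-\eta}$, whose length is at least $ce^{-\eta}$. There,

$$1/S\le e^{-\eta}\big[1+\tfrac14(1-e^{-2\eta})\big]\le\min\big(\tfrac54e^{-\eta},\,e^{-\eta/2}\big).$$

Therefore $\mathcal V\ge ce^\eta\min(1,\eta^2)$, and each period contributes at least $c\min(1,\Lambda^4r^4)$ to $\int\mathcal V\,dk$. Summing over periods gives

$$M(r)\ge c\min(r^{-3},\Lambda^4r),$$

which proves property 3.

Now fix $r$. As $\phi\to1$, $\eta\to\infty$ and $\theta\to k-2\arctan(k/2)$. The Poisson kernel concentrates at $\theta=2\pi n$, with weight $2\pi/\theta'$:

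$$S(k)\to\sum_{n\ge1}2\pi\Big(1+\frac4{k_n^2}\Big)\delta(k-k_n),\qquad \tan\frac{k_n}2=\frac{k_n}2 .\tag{20}$$

Here $k_n=8.9868,\ 15.4505,\ 21.808,\dots$. The bound on each period controls the large $k$ tail.

The difference $\mathcal V-Se^{-x}$ is bounded in magnitude by $(x+2+1/x)e^{-x}$. It vanishes as $S\to0$, which occurs at every $k\ne k_n$. It therefore drops out by dominated convergence, and the same argument applies to $\Phi$. With $x_n=k_n^2r^2/6$,

$$M\to M_\infty=\frac19\sum_n(k_n^2+4)\,x_ne^{-x_n},\qquad \Phi\to\Phi_\infty=\frac16\sum_n(k_n^2+4)\,e^{-x_n}.\tag{21}$$

The equation $M_\infty=1$ has exactly one root. If $x_1\le1$, some $x_n$ lies in $[1,3]$, because $k_{n+1}^2/k_n^2<3$. That term alone exceeds $84e^{-3}/3>1$. If $x_1>1$, every term decreases strictly to zero as $r$ grows. The first two terms determine the root to the accuracy shown:

$$r_B\to r_*=0.5104,\qquad \Phi_\infty(r_*)=0.425 .\tag{22}$$

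This proves property 4. The jump length saturates, and the divergence in Eqs. (II.17) and (II.33) is an artifact of the ultra-local approximation. The barrier curvature also has a finite nonzero limit, so the logarithm of the Kramers prefactor is only $O(\ln\Lambda)$.

### D. Local Barrier

Properties 1 and 2 give $\Phi(0)-\Phi(r_{loc})=3\int_0^{r_{loc}}M\,dr/r\to3$. Hence

$$\beta F_B=\Phi(0)-3-\Phi_\infty(r_*)-3\ln(r_*/r_0)+o(1).\tag{23}$$

To find $\Phi(0)$, set $\sigma={\rm sech}(\eta/2)$ and $w=[(1-\sigma)/(1+\sigma)]^{1/2}$. Equation (17) gives the Fourier series $2S/(1+S)=\sigma(1+2\sum_{n\ge1}w^n\cos n\theta)$. Therefore

$$\frac{(S-1)^2}{S+1}=(S-1)+2(1-\sigma)-4\sigma\sum_{n\ge1}w^n\cos n\theta .\tag{24}$$

Insert a factor $e^{-\epsilon k^2}$ in the integral, and let $\epsilon\to0$ at the end. The first term of Eq. (24) contributes $g(0)-1=-1$ to $\Phi(0)$, by Fourier inversion and the core condition.

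The last term contributes $O(\Lambda^{-2})$. To see this, split it with a smooth cutoff on $2\le k\le3$. For $k\le3$ it equals $2\sigma-4S/(1+S)$, which is $O(\Lambda^{-2})$ because $\sigma\le k^2/\Lambda^2$. For $k\ge2$, put $m=3-k^2/(k^2+b^2)$ and use

$$k\partial_k\sigma=m\sigma(1-\sigma^2),\qquad k\partial_k\ln w=-m\sigma,\qquad w^n\le e^{-n\sigma}.$$

These imply $|(k\partial_k)^j(\sigma w^n)|\le C_j\sigma$, uniformly in $n$. Equation (19) similarly gives $|(k\partial_k)^j(1/\theta')|\le C_j$. Six integrations by parts then bound the $n$th integral by

$$Cn^{-6}\int_2^\infty k^{-4}\sigma\,dk\le Cn^{-6}\Lambda^{-2},$$

uniformly in $\epsilon$. The sum over $n$ converges.

In the middle term of Eq. (24), substitute $k=\Lambda y$, so that $\sigma=y^3/(y^6+y^2+b^2/\Lambda^2)^{1/2}$. The second derivative of the integral with respect to $b^2/\Lambda^2$ is bounded. Taylor expansion thus gives

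$$\int_0^\infty k^2(1-\sigma)\,dk=I_0\Lambda^3+I_1b^2\Lambda+O(\Lambda^{-1}),$$

$$I_0=\frac13\int_0^\infty\frac{dy}{\sqrt{1+y^4}}=0.61802,\qquad I_1=\frac12\int_0^\infty\frac{y^2\,dy}{(1+y^4)^{3/2}}=0.21180 .$$

Collecting terms,

$$\boxed{\;\beta F_B=\frac{I_0\Lambda^3+I_1b^2\Lambda}{6\pi\phi}-3\ln\frac{r_*}{r_0}-4-\Phi_\infty(r_*)+o(1)\;}\tag{25}$$

The absolute error vanishes, so Eq. (25) fixes $e^{\beta F_B}$ including its prefactor. It also shows that $\beta F_B\asymp g_d^{3/2}$. The ultra-local law $\beta F_B\propto1/r_{loc}\propto g_d^2$ is therefore not asymptotically correct.

### E. Approach to Jamming

The mapping of paper II leads to $\phi\to1$ as $T\to0$, but real spheres jam first. We now show that the main conclusions do not depend on this feature of PY theory. Let $\phi\to\phi_J$ and $g_d\to\infty$, and write $f(z)=z[g(z)-1]$. We *assume*:

* (a) $\int_0^\infty|f|\,dz\le C$ and $|f|\le Cg_d$.
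* (b) $f$ is absolutely continuous for $z>1$, with $\int_1^\infty f'^2dz\le Cg_d^3$.
* (c) $g\ge0$ everywhere, $g=0$ for $z<1$, and $g\ge cg_d$ for $1<z<1+c/g_d$.
* (d) $S(k)\ge c/g_d^2$.

These conditions describe a contact peak of height $g_d$ and width $1/g_d$, as observed near jamming [13]. They allow the scaling $S_0\asymp g_d^{-2}$ adopted in paper II.

Write $S-1=24\phi\hat f/k$, where $\hat f=\int_0^\infty f\sin kz\,dz$. By (a), $|S-1|\le C/k$, so $1/2\le S\le3/2$ beyond a fixed wavevector $k_0$. For any $S>0$ one has $\mathcal V\le(S+1/x)e^{-x}$. Hence $M\le C(r^{-3}+r^{-2})$, which bounds $r_B$.

Integration by parts gives $k\hat f=g_d\cos k+\chi(k)$. Parseval's identity and (b) give $\int\chi^2dk\le Cg_d^3$. By (a) and (d), the range $k<k_0$ contributes at most $Cg_d^2r^2$ to $M$. The range $k>k_0$ contributes at most $C\min(g_d^2r+g_d^3r^2,\,1/r)$. These bounds establish property 2. At $r=yr_0$, both $\chi$ and the range $k<k_0$ are negligible, and the cosine term gives property 1.

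For property 3, the range $k>k_0$ yields

$$M\ge cr^2(J-C),\qquad J=\int_0^\infty k^2\hat f^2e^{-k^2r^2/2}dk .$$

Take $\Psi(z)=\psi(z)+\psi(-z)$, with $\psi(z)=\exp[-(z-1+r)^2/2r^2]$ and $r$ small. Its cosine transform is bounded by $Cre^{-k^2r^2/2}$. Parseval's identity and the Cauchy-Schwarz inequality give $|\int_0^\infty f\Psi'dz|\le C(rJ)^{1/2}$.

On the other hand, $-\Psi'\ge0$ for $z\ge1$, and $-\Psi'\ge c/r$ on $[1,1+r]$. Condition (c) then gives

$$-\int_0^\infty f\Psi'dz\ge c\min(g_d,1/r)-Cr .$$

Combining these bounds, $M\ge c\min(g_d^2r,1/r)-Cr^2$, which proves property 3.

Equations (13)-(16) therefore apply. Finally, Eq. (9), Parseval's identity and (a) give

$$\beta F_B\le\Phi(0)\le24\phi\int_0^\infty f^2dz\le Cg_d .\tag{26}$$

The ultra-local barrier law fails here as well.

### F. Low Temperature Limit

As in Eq. (II.31), suppose the density and bulk modulus approach finite limits as $T\to0$. Then $X\simeq\Theta/T$, where $\Theta=(K_T-2P)/\rho k_B$ is evaluated at $T=0$ and assumed positive. For PY input, either calibration gives $\Lambda^4\simeq36X$. Equations (13), (22) and (25) become

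$$r_{loc}\simeq\frac{\sqrt{3\pi}}X,\qquad \Delta r\to0.510,\qquad \beta F_B\simeq0.482\,X^{3/4}.\tag{27}$$

The elastic barrier dominates, and Eqs. (15) and (16) give

$$\boxed{\;\ln\frac{\tau_\alpha}{\tau_s}\simeq\begin{cases}2.28\times10^{-3}\,r_{cage}\,(\Theta/T)^2,&\text{harmonic, Eq. (12)},\\[4pt]0.0535\,(r_{cage}\Theta/T)^{3/2},&\text{unexpanded, Eq. (11)}.\end{cases}\;}\tag{28}$$

For the jamming structures of section III E, take the free volume equation of state of paper II. It gives $X\asymp g_d^2$, so the total barrier has the same exponents, 2 and 3/2.

Neither law is Arrhenius. Paper II obtained its nearly Arrhenius form by imposing $r_{loc}^2\propto T$, but the solution of $M=1$ has $r_{loc}\propto T$. Even if the former is imposed, a bounded jump length removes the logarithmic factor in Eq. (II.34).

## IV. REPRESENTATIVE CALCULATIONS

All numbers below come from substitution into the formulas above. No simulation or numerical solution of Eq. (9) was performed.

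### A. Local Barrier

Table 1 compares Eq. (25), without its $o(1)$ term, with published values. The last reference value is inferred from a total barrier of about $32k_BT$ [14] and a ratio of total to local barrier of about 2.4 [1]. The reference values are rounded, and the agreement is within about $k_BT$.

**Table 1: Local barrier in units of $k_BT$.**

| $\phi$ | Eq. (25) | Published |
|---|---|---|
| 0.53 | 2.2 | about 3 [2] |
| 0.57-0.58 | 6.1-7.4 | 7-8 [2] |
| 0.615 | 13.6 | about 13 |

### B. Effective Volume Fraction of Simple Liquids

For argon at 85 K, the parameters of paper II give $S_0^{-1}\approx X=21.5$. The $S_0$ mapping yields $\phi=0.383$, while Eq. (4a) yields $0.458$. Equation (17) at $\theta=2\pi$ gives principal peak heights of 1.9 and 2.6, respectively. The neutron scattering value is about 2.7 [15]. Equation (4a) thus reproduces the cage structure much more closely.

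A second check uses the potential $4r^{-12}$ at $k_BT=1$, which freezes near $\rho=0.813$. Hansen's equation of state [16] is

$$Z=1+3.629\rho+7.264\rho^2+10.492\rho^3+11.459\rho^4+2.176\rho^{10}.$$

It gives $S_0^{-1}=71.9$ and $X=32.6$, and hence $\phi=0.512$ and $0.492$ for the two mappings.

These two states represent the ends of the Lennard-Jones freezing line, along which structure is nearly constant [17]. Their mapped volume fractions differ by 0.13 with $S_0$, and by 0.03 with Eq. (4a).

### C. Pressure Dependence of the Glass Transition

For molecules we use Eq. (4b). Equation (4a) would raise the predicted $T_g$ of OTP from 267 K to 316 K, further from the measured 246 K.

We adopt the conventional Tait constant 0.0894 [18]. It gives $K'=1/0.0894-1=10.2$, so the factor in Eq. (7) is 0.78. Table 2 applies this factor to the published results of paper II. It also evaluates Eq. (8), and its $S_0$ analog, at the measured $T_g$. That comparison separates the error in the pressure dependence from the error in $T_g$ itself.

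**Table 2: $dT_g/dP$ in K/MPa.** Measured values and $A$, $B$, $N_s$ are from paper II. Molar volumes are taken as 206, 170 and 70 cm³/mol.

| Liquid | Measured | $S_0$, theoretical $T_g$ [1] | $X$, theoretical $T_g$ | $S_0$, measured $T_g$ | $X$, measured $T_g$ |
|---|---|---|---|---|---|
| OTP | 0.26 | 0.47 | 0.37 | 0.37 | 0.29 |
| Salol | 0.20 | 0.40 | 0.31 | 0.25 | 0.20 |
| Glycerol | 0.04 | 0.16 | 0.13 | 0.19 | 0.15 |

At the theoretical $T_g$, the change of variable removes nearly half of the discrepancy for the two van der Waals liquids. At the measured $T_g$ it removes most of it.

The last two columns rely on extrapolated compressibilities. Using the OTP compressibility tabulated in Ref. [19] would raise both entries by about 15%, to 0.43 and 0.33. Glycerol remains poorly described.

## V. CONNECTIONS TO OTHER APPROACHES

Isomorph theory established that the bulk modulus need not be invariant along lines of invariant dynamics [20]. The combination $K-2P$ is familiar from the generalized Cauchy identity [10]. The new point in section II is that invariance forces this combination as the mapping variable.

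Casalini and Roland predict $dT_g/dP$ more accurately from an Ehrenfest relation [19]. That route requires the heat capacity and expansivity jumps at $T_g$, and does not predict $\tau_\alpha$. Dell and Schweizer treat attractive forces directly within ECNLE theory [21], which requires a known pair potential.

The expression for $r_0$ is due to Ref. [6], and the limit $\phi\to1$ of integral equation theories was studied by Rosenfeld [22]. Section III shows that the ultra-local analysis is asymptotically correct for the localization well, but not for the barrier height or position. It also shows that the $S_0^{-3}$ law [7,8] can only be an intermediate regime, for PY input or for structures obeying (a)-(d).

Once the jump length saturates, the harmonic theory becomes a shoving model with a fixed cooperative volume [23]. Its $T^{-2}$ law has the form proposed by Bässler [24], with a coefficient now fixed by the equation of state.

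## VI. SUMMARY AND DISCUSSION

The mapping variable for thermal liquids should be $(K_T-2P)/\rho k_BT$. Among rules based on these thermodynamic data, it is the unique choice, up to calibration, that ignores a force-free attraction. The dynamical theory then has an exact high density solution, with a finite jump length, the local barrier of Eq. (25), and the low temperature laws of Eq. (28).

The pressure error is reduced but not eliminated. The invariance argument does not cover many-body backgrounds such as those of liquid metals. The calibration that is exact for spheres does not improve the absolute $T_g$ of molecules.

The results of section III are exact statements about ECNLE theory, and their extension to jamming rests on assumptions (a)-(d). Equation (25) is useful in the laboratory regime, but Eq. (28) is only asymptotic: at $T_g$ the jump length is still about 0.35-0.4 [2,14]. Finally, the derived $r_{loc}\propto T$ differs from the $T^{1/2}$ behavior of a harmonic solid. An Arrhenius limit, if real liquids have one, would require a change in the dynamic free energy or in its elastic coupling.
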